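\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcounter{thm}[section]
\renewcommand{\thethm}{\thesection.\arabic{thm}}
\newenvironment{thm}[1]{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm.\ #1.}\ \itshape}{\par\medskip}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\qeds}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Smoothness of convex hulls\\ in generic Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that curvature regularizes convex hulls.
Let $Q$ be \emph{any} closed set with full-dimensional convex hull in a generic Riemannian manifold of dimension at least $3$.
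Then, away from $Q$, the boundary of the hull is $\mathcal C^\infty$-smooth on an open dense subset.
We also answer a question of Lytchak and Petrunin about edges of convex hulls.
\end{abstract}

\section{Introduction}

Let $\C$ be the convex hull of a compact set $Q$ in Euclidean space.
Away from $Q$, the boundary $\partial\C$ is ruled by line segments, and these segments carry the irregularities of $Q$ along with them.
For instance, let $Q\subset\R^3$ consist of two parallel copies of a plane convex curve with a dense set of corners.
Then no open piece of the lateral surface of $\C$ is even $\mathcal C^1$-smooth.

A subset of a Riemannian manifold $(M,g)$ is \emph{convex} if it contains all minimizing geodesics between its points.
The \emph{convex hull} of $Q$ is the intersection of all convex sets containing $Q$.
Marcel Berger asked what this set looks like, already when $Q$ has three points \cite[Note 6.1.3.1]{berger}.
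Alexander Lytchak and Anton Petrunin \cite{LP} found that the Euclidean picture breaks down for generic metrics:
the boundary of a convex set contains at most countably many geodesics.
Thus the rulings disappear, and most of the boundary of the hull is reached only in the limit of infinitely many rounds of joining points by geodesics.

One might expect such a limit to be rough.
We prove that it is far more regular than in Euclidean space.

All manifolds and metrics are $\mathcal C^\infty$-smooth.
A property is called \emph{generic} if it holds for a dense G-delta set of metrics in the $\mathcal C^\infty$-topology.
The generic condition that we use involves only a finite jet of the metric, and it does not depend on $Q$.

\begin{thm}{Main theorem}\label{thm:main}
Let $Q$ be an arbitrary closed set in a generic Riemannian manifold of dimension $m\ge3$, and let $\C$ be the closure of its convex hull.
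Suppose that $\C$ is connected and does not lie in a geodesic.
Then an open dense subset of $\partial\C\setminus Q$ is a $\mathcal C^\infty$-smooth hypersurface with second fundamental form of rank $m-2$.
\end{thm}

By \cite{LP}, this hypersurface contains no geodesic of $M$ and no point of the convex hull itself.

The closest earlier results known to us concern $\mathcal C^1$-regularity.
They are due to Albert Borb\'ely \cite{borbely} for negatively curved manifolds, and to Mohammad Ghomi, Joseph Hoisington, Matteo Raffaelli, and John Stavroulakis \cite[Theorem 2.2]{GHRS} for Cartan--Hadamard $3$-manifolds.

Following \cite{LP}, the \emph{rank} of a point in $\C$ is the largest dimension of a linear subspace in the tangent cone of $\C$ at this point.
The next statement holds for all metrics.
It settles Question B.2 of \cite{LP}, where an approach through Borb\'ely's argument was suggested.

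\begin{thm}{Theorem}\label{thm:edge}
Let $\C$ be the closure of the convex hull of a closed set $Q$ in a Riemannian manifold.
Then $\C\setminus Q$ has no points of rank $0$.
Any point of rank $1$ in $\C\setminus Q$ lies on a geodesic that stays in $\C$, in both directions, as long as it does not meet $Q$.

In particular, if $\C$ is compact and all geodesics in $\C$ are minimizing, then every such point lies on a minimizing geodesic between two points of $Q$.
\end{thm}

The last assumption holds for compact sets $Q$ that lie in a small ball or in a Cartan--Hadamard manifold.
Together the two theorems give the following answer to Berger's question.

\begin{thm}{Corollary}\label{cor:finite}
Let $Q$ be a finite set in a small ball of a generic Riemannian manifold of dimension at least $3$.
Suppose that $Q$ does not lie in a geodesic.
Then its convex hull is the union of a nonempty open convex set and the segments between the points of $Q$.
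The boundary of this open set is $\mathcal C^\infty$-smooth on an open dense subset.
\end{thm}

The main theorem uses only one property of convex hulls.
Let $\C$ be a closed locally convex set of full dimension.
Call an open subset $W\subset\partial\C$ \emph{taut} if no hypersurface with positive definite second fundamental form locally supports $\C$ at a point of $W$.
In other words, $W$ has zero Gauss--Kronecker curvature in the viscosity sense.

\begin{thm}{Main proposition}\label{prop:main}
In a generic Riemannian manifold of dimension $m\ge3$, let $W\subset\partial\C$ be a nonempty taut set without points of rank at most $1$.
Then some nonempty open subset of $W$ is a $\mathcal C^\infty$-smooth hypersurface with second fundamental form of rank $m-2$.
\end{thm}

Let us explain where the smoothness comes from.
Suppose that $W$ is smooth, and a vector field $e$ spans the kernel of its second fundamental form.
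The linearized equation of zero curvature is governed by the operator $e^2-\nabla_ee$.
In Euclidean space, it acts along each ruling separately.
In a generic manifold, the Codazzi equation forces the integral curves of $e$ to bend.
Then the operator resembles the heat operator, and one expects H\"ormander's bracket condition \cite{hormander} to hold.

A priori there is neither a field $e$ nor its brackets.
The key lemma replaces them by polynomial approximations parametrized by free nilpotent groups, and it improves these approximations from scale to scale.
In the limit we get a formal submanifold of $W$.
A transversality argument, given in Appendix~\ref{app:generic}, shows that it is a geodesic or has full dimension.
A second use of the key lemma then gives smoothness.

Several ingredients are borrowed.
The passage to free nilpotent groups comes from Linda Rothschild and Elias Stein \cite{RS}.
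The improvement of flatness is modeled on the arguments of Luis Caffarelli \cite{caffarelli} and Ovidiu Savin \cite{savin}.
The partial Legendre transform is a familiar tool for degenerate Monge--Amp\`ere equations \cite{RSW}.
The viscosity approach to Euclidean convex envelopes is developed in \cite{OS}.

\section{Key lemma}\label{sec:key}

In this section and the next, the metric plays no role.
Fix integers $j\ge1$ and $n\ge0$, and write $p=(x,y)\in\R^j\times\R^n$.
Unless stated otherwise, the index $i$ runs over $1,\dots,j$.

Let $B$ be a symmetric bilinear form on $\R^{j+n}$ that depends smoothly on a $1$-jet $(p,h,\omega)$ of a function.
We assume that $B$ and each of its derivatives are bounded.
Set
\[\II[\varphi]=D^2\varphi-B(p,\varphi,D\varphi).\]
Let $u$ be a function on the ball $|p|<10$ such that $u+\tfrac14|p|^2$ is convex.
Denote by $\Lambda$ the set of jets $(p,u(p),\omega)$, where $\omega$ is a subgradient of $u$ at $p$.
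We assume the following.
\begin{itemize}
\item[(H1)] If $J=(p,u(p),\omega)\in\Lambda$, then
$u(p+v)\ge u(p)+\omega\cdot v+\tfrac12B(J)(v,v)-|v|^3$.
\item[(H2)] If $\varphi$ touches $u$ from below, then $\II[\varphi]$ has at most $n$ positive eigenvalues at the touching point.
\end{itemize}

\parbf{Words.}
Let $\mathfrak g$ be the free Lie algebra generated by $X_1,\dots,X_j$ of weight $1$ and $X_0$ of weight $2$.
For a word $w=i_1\cdots i_l$ in the letters $0,\dots,j$, set $X_w=X_{i_1}\cdots X_{i_l}$, and let $|w|$ be its weight.
Let $G_k$ be the simply connected nilpotent group obtained by killing the brackets of weight larger than $k$.
We regard elements of $\mathfrak g$ as left-invariant vector fields, and we denote the dilations by $a\mapsto r\cdot a$.

The group $G_k$ lies in the truncated tensor algebra, so each $a\in G_k$ has coordinates $a_w$ for $|w|\le k$.
The functions $a_w$ form a basis of the polynomials of weighted degree at most $k$; see \cite[Chapter 3]{reutenauer}.
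Such a polynomial is given by
\[f(a)=\sum_wX_wf(1)\cdot a_w.\]
Thus \emph{the numbers $X_wf(1)$ can be prescribed freely}.
All degrees below are weighted.
Set
\[D_r=\{\,a:\ |a_w|<r^{|w|}\ \text{for all nonempty words }w\,\},
\qquad L=X_0+\sum X_i^2.\]
The operator $L$ is hypoelliptic \cite{hormander}.
In particular, the $L^1$-norm of a solution of $Lf=0$ controls all its derivatives on compact subsets.
Also, $1$ has arbitrarily small neighborhoods in which the Dirichlet problem for $L$ is solvable for continuous boundary data and smooth right-hand sides \cite[Section 5]{bony}.

\parbf{Sheets.}
A \emph{sheet of order $N$} is a polynomial map
\[\Phi=(x,Y,U,P)\colon G_{5N}\to\R^j\times\R^n\times\R\times\R^n\]
of degree at most $5N$ such that $x(a)=x(1)+(a_1,\dots,a_j)$.
Set $e_i=X_i(x,Y)$.
Let $J\Phi$ be the jet at $(x,Y)$ with value $U$ whose differential equals $P$ on $\R^n$ and $X_iU$ on $e_i$.
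Let $A$ be the restriction of $B(J\Phi)$ to $\R^n$, and set
\[\psi(a,y)=U+P\cdot\delta+\tfrac12A(\delta,\delta),
\qquad\text{where}\quad\delta=y-Y(a).\]

For $\delta,\zeta\in\R^n$, let $J(\delta,\zeta)$ be the jet at $(x,Y+\delta)$ with value $U+P\cdot\delta$ whose differential equals $P+A\delta+\zeta$ on $\R^n$ and $X_iU+X_iP\cdot\delta$ on $e_i$.
The expansion
\[\sum B(J(\delta,\zeta))(e_i,e_i)=b_0+b_1\cdot\zeta+b_2\cdot\delta+O(|\delta|^2+|\zeta|^2)\]
defines smooth functions $b_0,b_1,b_2$ of $\Phi,X_1\Phi,\dots,X_j\Phi$.
Set
\[E_0=LU-P\cdot LY-b_0,\qquad E_1=LY+b_1,\]
and consider the \emph{transport equations}
\begin{equation}\label{eq:transport}
X_iP=B(J\Phi)(e_i,\cdot)|_{\R^n},\qquad LP=A\,LY+b_2.
\end{equation}
Substitute the first equation into the second.
Then each of $X_0P,\dots,X_jP$ is expressed through $P$ and derivatives of $(x,Y,U)$ of at most the same weight.
Since Taylor coefficients can be prescribed freely, the equations determine the Taylor coefficients of $P$ recursively from $P(1)$ and $(x,Y,U)$.
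There are no compatibility conditions.

A sheet of order $N$ will be called \emph{$(r,\sigma)$-flat} if $r^N\le\sigma\le r^{N-2}$ and the following conditions hold with $\kappa=r^{1/4}$.
\begin{itemize}
\item[(F1)] $|X_w\Phi(1)|\le2-\kappa$ for $|w|\le1$, and $|X_w\Phi(1)|\le r^{(1-|w|)/2}$ for $|w|\ge2$.
\item[(F2)] The equations \eqref{eq:transport} hold on $D_r$ with errors at most $\sigma^2$.
\item[(F3)] For each $a\in D_r$, the difference $u(x(a),y)-\psi(a,y)$ is at least $\kappa(|\delta|^2-10^{-4}\sigma^2)$ for all $|\delta|\le\sigma$, and it is at most $10^{-4}\kappa\sigma^2$ for some $|\delta|\le\sigma$.
\end{itemize}
Note that (F3) allows $u$ to have corners.

\begin{thm}{Key lemma}\label{lem:key}
For each $N\ge6$ there is $\eps_N>0$, depending only on $N,j,n$ and the bounds on $B$, with the following property.
Let $\Phi$ be an $(r,\sigma)$-flat sheet of order $N$ with $r\le\eps_N$, and let $c\in D_{r/2}$.
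Then
\begin{itemize}
\item[(a)] $\operatorname{dist}(J\Phi(c),\Lambda)+|E_0(c)|+|E_1(c)|\le\sigma r^{-3}$.
\end{itemize}
Moreover, for some $\theta\in[r,\tfrac1{100}]$ there is a $(\theta r,\theta^N\sigma)$-flat sheet $\Phi'$ of order $N$ with $x'(1)=x(c)$ such that
\begin{itemize}
\item[(b)] $|X_w\Phi'(1)-X_w\Phi(c)|\le\sigma r^{-|w|-1}$ for all $w$;
\item[(c)] $|Y'(1)-Y(c)|\le\tfrac1{20}\sigma$, and $|\psi'(1,y)-\psi(c,y)|\le\tfrac1{100}\kappa\sigma^2$ if $|y-Y(c)|\le\sigma$.
\end{itemize}
\end{thm}

\parit{Proof.}
Consider a sequence of data $(u,B,\Phi,r,\sigma,c)$ with $r\to0$.
It suffices to prove the conclusion along a subsequence.
The symbols $O$ and $o$ refer to this sequence.

Replace $\Phi(a)$ by $\Phi(ca)$.
Then (F2) and (F3) hold on $D_{\rho r}$ for a fixed $\rho>0$.
On this set,
\begin{equation}\label{eq:tame}
X_w\Phi=O(r^{(1-|w|)/2})\ \ \text{for }|w|\ge1,\qquad X_iA=O(r^{-1/2}),\qquad LA=O(r^{-1}).
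\end{equation}
Each expression in $\Phi$ used below becomes, after the dilation $a\mapsto\sqrt r\cdot a$, a fixed power of $r$ times a family that is bounded in $\mathcal C^\infty$ near $1$.
So on $D_r$ it agrees, together with its derivatives, with a Taylor polynomial of bounded degree up to any given power of $r$.
In particular, our bounds on such expressions can be differentiated, and $X_w$ costs a factor $O(r^{-|w|})$.

Fix a neighborhood $\Omega$ of $1$ with $\bar\Omega\subset D_\rho$ in which the Dirichlet problem is solvable.

\parit{Step 1: subgradients near the sheet.}
Let $a\in r\cdot\bar\Omega$, $|\delta|\le\sigma$, and $p=(x,Y+\delta)$.
Suppose that $u(p)-\psi=O(\sigma^2)$, and that a subgradient $\omega$ at $p$ satisfies $\omega|_{\R^n}=P+O(\sigma)$.
We claim that
\begin{equation}\label{eq:contact}
\omega\cdot e_i-X_iU=O(\sigma r^{-1/2}).
\end{equation}
Indeed, apply the second part of (F3) at $a\exp(\pm\sigma X_i)$.
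By \eqref{eq:tame}, we get points $p_\pm$ and vectors $|\delta_\pm|\le\sigma$ such that
\begin{align*}
p_\pm-p&=\pm\sigma e_i+\bigl(0,\ \delta_\pm-\delta+O(\sigma^2r^{-1/2})\bigr),\\
u(p_\pm)-u(p)&\le\pm\sigma X_iU+P\cdot(\delta_\pm-\delta)+O(\sigma^2r^{-1/2}).
\end{align*}
Since $u(p_\pm)-u(p)\ge\omega\cdot(p_\pm-p)-O(\sigma^2)$, the claim follows.

Recall that a subgradient of $u(x,\cdot)$ extends to a subgradient of $u$.
Applying \eqref{eq:contact} at a minimum point of $u-\psi$ in the ball $|\delta|\le\sigma$, we get
$\operatorname{dist}(J\Phi(1),\Lambda)=O(\sigma r^{-1/2})$.

\parit{Step 2: two differential inequalities.}
For $|\eta|<10^{-3}$ and $\mu\in\{0,\pm\sqrt r\}$, set
\[\Psi(a,y)=\psi(a,y)+\kappa\sigma\,\eta\cdot\delta+\tfrac\mu2|\delta|^2,
\qquad
v^\mu(a)=\min_{|\delta|\le\sigma}\bigl[u(x(a),y)-\Psi(a,y)\bigr].\]
By (F3), $|v^\mu|\le2\cdot10^{-4}\kappa\sigma^2$, and all minimum points satisfy $|\delta|\le\sigma/40$.

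Let $\mu\ne0$.
Suppose that a $\mathcal C^2$-function $f$ touches $v^\mu$ from below at $a\in r\cdot\Omega$, and choose a minimum point $\delta$ for $a$.
Then the function
\begin{equation}\label{eq:test}
\varphi(x(a)+t,y)=(\Psi+f)\bigl(a\exp(\textstyle\sum t_iX_i),y\bigr)
\end{equation}
touches $u$ from below at $p=(x,Y+\delta)$.
Set $\zeta=\kappa\sigma\eta+\mu\delta$.
At $p$ we have
\begin{equation}\label{eq:derivatives}
\begin{gathered}
D_y\varphi=P+A\delta+\zeta,\qquad
D\varphi\cdot e_i=X_iU+X_iP\cdot\delta+\tfrac12X_iA(\delta,\delta)+X_if,\\
D^2_y\varphi=A+\mu,\qquad D^2\varphi(e_i,\cdot)|_{\R^n}=X_iP+(X_iA)\delta,\\
\sum D^2\varphi(e_i,e_i)+X_0(\Psi+f)=LU+LP\cdot\delta+\tfrac12LA(\delta,\delta)+Lf-(P+A\delta+\zeta)\cdot LY.
\end{gathered}
\end{equation}
Here $X_0(\Psi+f)$ is taken with $y$ fixed.
It vanishes, since $u-\Psi-f$ has a minimum at $(a,y)$ and the flow of $X_0$ preserves $x$.
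By \eqref{eq:contact}, $X_if=O(\sigma r^{-1/2})$.
Write $|Xf|^2=\sum|X_if|^2$.
Using \eqref{eq:tame} and (F2), we get
\begin{gather*}
\II[\varphi]|_{\R^n}=\mu+O(\sigma r^{-1/2}),\qquad
\II[\varphi](e_i,\cdot)|_{\R^n}=O(\sigma r^{-1/2}),\\
\sum\II[\varphi](e_i,e_i)=Lf+E_0-E_1\cdot\zeta+O(\sigma^2r^{-1}+|Xf|).
\end{gather*}
Hence the Schur complement of the block $\II[\varphi]|_{\R^n}$ has trace
\begin{equation}\label{eq:schur}
Lf+E_0-E_1\cdot\zeta+O(\sigma^2r^{-3/2}+|Xf|),
\end{equation}
with constants independent of $f$.

If $\mu>0$, then this block is positive definite.
By (H2), the expression \eqref{eq:schur} is nonpositive for every such $f$.

If $\mu<0$, then for every $a$ there is such an $f$ for which \eqref{eq:schur} vanishes.
Indeed, extend $D_y\Psi$ at a minimum point to a subgradient of $u$, and let $\underline u$ be the corresponding minorant in (H1).
By \eqref{eq:contact}, the $y$-Hessian of $\underline u-\Psi$ is positive definite for $|\delta|\le\sigma$.
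So $f=\min_y(\underline u-\Psi)$ is a $\mathcal C^2$-function near $a$ that touches $v^\mu$ from below at $a$.
The functions $\varphi$ and $\underline u$ are tangent along a $j$-dimensional graph over $x$.
Therefore, the form $\II[\varphi]=D^2(\varphi-\underline u)$ at $p$ has zero Schur complement.

\parit{Step 3: the linear limit.}
Pass to the rescaled functions on $\Omega$:
\[\bar v^\mu(a,\eta)=\frac{v^\mu(r\cdot a)}{\kappa\sigma^2},\qquad
\bar E_0(a)=\frac{r^2E_0(r\cdot a)}{\kappa\sigma^2},\qquad
\bar E_1(a)=\frac{r^2E_1(r\cdot a)}{\sigma}.\]
Up to $o(1)$, the last two are polynomials of bounded degree.
Set $H=1+\sup|\bar E_0|+\sup|\bar E_1|$ and $F=\bar E_1\cdot\eta-\bar E_0$.
We write $\bar v^\pm$ for $\mu=\pm\sqrt r$.
Since $\sqrt r/\kappa\to0$, Step 2 gives the viscosity inequalities
\[\pm(L\bar v^\pm-F)\le o(H)+O(r|X\bar v^\pm|).\]
The gradient term disappears if we replace $\bar v^\pm$ by $\bar v^\pm\mp r(\bar v^\pm)^2$, because this adds $-2r|X\bar v^\pm|^2$ to the right-hand side.
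Both modified functions equal $\bar v^0+o(1)$.

Solve $Lf=F$ in $\Omega$ with boundary values $\bar v^0$.
Since $L(a_1^2)=2$, comparison with the functions $f\pm o(H)a_1^2$ gives
\[\bar v^0=f+o(H).\]
If $H\to\infty$, then $f/H\to0$ uniformly, so $F/H\to0$ as a distribution for each $\eta$.
For polynomials of bounded degree this contradicts the definition of $H$.
Thus $H$ is bounded, and (a) follows.

The functions $\bar v^0$ are concave and $\tfrac1{40}$-Lipschitz in $\eta$.
By hypoellipticity, a subsequence converges locally uniformly to a function $V(a,\eta)$ that is smooth in $a$ and concave in $\eta$.
Moreover, $LV$ is affine in $\eta$.

By Alexandrov's theorem, the concave function $\eta\mapsto\int_\Omega V(a,\eta)\,da$ is twice differentiable at some point $\eta_0$.
The one-sided partial derivatives of $V(a,\cdot)$ at $\eta_0$ are smooth in $a$, by hypoellipticity applied to the difference quotients.
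They are ordered and have equal integrals, so they coincide.
Thus $Z(a)=-D_\eta V(a,\eta_0)$ exists and is smooth.
The function
\[a\mapsto V(a,\eta_0)-Z(a)\cdot(\eta-\eta_0)-V(a,\eta)\]
is nonnegative, is annihilated by $L$, and has integral $O(|\eta-\eta_0|^2)$.
Hence it is at most $K|\eta-\eta_0|^2$ near $a=1$, where $K$ is a large constant.

Write $\delta=\sigma\bar\delta$, and test the definition of $\bar v^0$ with $\eta=\eta_0+(\bar\delta-Z)/(2K)$.
For $a$ near $1$ and $|\bar\delta|\le1$ we get
\begin{equation}\label{eq:improved}
\frac{u-\psi}{\kappa\sigma^2}-\eta_0\cdot\bar\delta-V(a,\eta_0)\ge\frac{|\bar\delta-Z(a)|^2}{4K}-o(1),
\end{equation}
where $u-\psi$ is evaluated over $r\cdot a$.
The minimum of the left-hand side over $\bar\delta$ is $o(1)$.

\parit{Step 4: the new sheet.}
Let $Z^*$ and $V^*$ be the Taylor polynomials of $Z$ and $V(\cdot,\eta_0)$ of degrees $N$ and $2N$, respectively.
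Set $\Delta(a)=\sigma Z^*(r^{-1}\cdot a)$ and
\[\tilde Y=Y+\Delta,\qquad
\tilde U=\psi(a,\tilde Y)+\kappa\sigma\eta_0\cdot\Delta+\kappa\sigma^2V^*(r^{-1}\cdot a),\qquad
\tilde P=P+A\Delta+\kappa\sigma\eta_0.\]
Since $N\ge6$ and $\sigma\le r^{N-2}$, all added terms are $o(\sqrt r)$ after the dilation by $\sqrt r$.
So the bounds \eqref{eq:tame} persist.

We have $\tilde U=U+P\cdot\Delta+O(\sigma^2)$.
Hence $X_iU-P\cdot X_iY$ changes by $O(\sigma)$, and so does the entire jet $J\Phi$.
In \eqref{eq:transport}, the leading changes $A\,X_i\Delta$ and $A\,L\Delta$ appear on both sides and cancel.
By \eqref{eq:tame}, the remaining errors are $O(\sigma r^{-1/2})$ in the first equation and $O(\sigma r^{-3/2})$ in the second.
After the dilation by $r$, both become $O(\sigma\sqrt r)$.

Let $Y'$ and $U'$ be the Taylor polynomials of $\tilde Y$ and $\tilde U$ of degree $5N$.
Let $P'$ be the polynomial of degree $5N$ obtained by solving \eqref{eq:transport} recursively with $P'(1)=\tilde P(1)$.
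Induction on $|w|$ gives
\[X_w(P'-\tilde P)(1)=O(\sigma\sqrt r\,r^{-|w|})\qquad\text{for }|w|\le5N.\]
The same recursion, after the dilation by $\sqrt r$, shows that $\Phi'=(x,Y',U',P')$ satisfies \eqref{eq:tame}.
Consequently, on $D_r$ the truncation errors and the errors of $\Phi'$ in \eqref{eq:transport} are $O(r^{5N/2-2})=o(\kappa\sigma^2)$.
For $|\delta|\le\sigma$ we obtain
\begin{equation}\label{eq:newpsi}
\psi'=\psi+\kappa\sigma\eta_0\cdot\delta+\kappa\sigma^2V^*(r^{-1}\cdot a)+o(\kappa\sigma^2).
\end{equation}
This proves (b) and (c), as well as (F2) for any fixed $\theta$.

Fix a small $\theta>0$.
For $|w|\ge2$, the factor $\theta^{(1-|w|)/2}$ absorbs the constants in \eqref{eq:tame}.
For $|w|\le1$, the coefficients have changed by $O(\sqrt r)=o(\kappa)$, including the initial translation.
So (F1) holds at scale $\theta r$.

Finally, on $D_\theta$ we have $|Z-Z^*|\le K'\theta^{N+1}$ and $|V(\cdot,\eta_0)-V^*|\le K'\theta^{2N+1}$.
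By \eqref{eq:improved} and \eqref{eq:newpsi}, far enough in the sequence,
\[\frac{u-\psi'}{\kappa\sigma^2}\ge\frac{|\bar\delta-Z^*|^2}{8K}-K''\theta^{2N+1}.\]
Moreover, the left-hand side is at most $K''\theta^{2N+1}$ at some point with $|\bar\delta-Z^*|\le K''\theta^{N+1}$.
The constants do not depend on $\theta$.
Since the new values of $\kappa$ and $\sigma$ are $\theta^{1/4}\kappa$ and $\theta^N\sigma$, condition (F3) follows for small $\theta$.
\qeds

\section{Limit sheets}\label{sec:limit}

Starting with a sheet as in the key lemma, apply the lemma repeatedly, with any choice of the centers $c$.
We get a \emph{chain} of $(r_l,\sigma_l)$-flat sheets $\Phi_l$ with $r_l^2\le r_{l+1}\le r_l/100$.
The ratio $\sigma_l/r_l^N$ stays constant.
So eventually $\sigma_l\le r_l^{N-1}$ and $r_l\le\eps_{N+1}$.
At that moment we regard $\Phi_l$ as a flat sheet of order $N+1$, and continue.
Thus $\sigma_l=O(r_l^\infty)$; that is, $\sigma_l=O(r_l^k)$ for every $k$.
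These bounds are uniform over all chains with a given first sheet.

Suppose that $c=1$ at all but finitely many steps.
By \ref{lem:key}(b), each coefficient $X_w\Phi_l(1)$ converges, with error $O(r_l^\infty)$.
The limit $\Phi$ is a formal series in the $a_w$; it will be called a \emph{limit sheet}.
Such series are the formal power series in the exponential coordinates of the groups $G_k$, and $\mathfrak g$ acts on them by derivations.
We use the topology of coefficientwise convergence.

Fix $Z_1,\dots,Z_d\in\mathfrak g$ of weight at most $k$, and write $tZ=\sum t_\alpha Z_\alpha$.
For $|t|\le1$, the coordinates of $\exp(tZ)$ satisfy $|a_w|\le(\mathrm{const}\cdot|t|^{1/k})^{|w|}$.
So (F1) gives the following.

\begin{thm}{Observation}\label{obs}
If $\Phi$ is $(r,\sigma)$-flat and $r$ is small, then $J\Phi(\exp tZ)$ and $r^{|w|/2}X_w\Phi(\exp tZ)$ are bounded for complex $|t|\le r^k$, independently of the order of $\Phi$.
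In particular, they satisfy Cauchy's estimates.
\end{thm}

\begin{thm}{Proposition}\label{prop:limit}
Let $\Phi$ be a limit sheet, and let $X\in\mathfrak g$.
\begin{itemize}
\item[(a)] Suppose that a smooth function of finitely many coefficients $X_w\Phi(1)$ vanishes on all limit sheets near $\Phi$.
Then the same function of the series $X_w\Phi$ vanishes identically.
\item[(b)] $\Phi$ satisfies \eqref{eq:transport} and $E_0=E_1=0$.
\item[(c)] The formal curve $t\mapsto J\Phi(\exp tX)$ lies in $\Lambda$ up to $O(t^\infty)$.
\item[(d)] If $Xx=0$ and $XY(1)\ne0$, then $X^2U-P\cdot X^2Y-A(XY,XY)>0$ at $1$.
\end{itemize}
\end{thm}

\parit{Proof.}
(a). Let $0\le i\le j$, and set $t=r_l^K$ for a large fixed $K$.
Apply the key lemma to $\Phi_l$ with $c=\exp(tX_i)$, and continue with $c=1$.
By \ref{lem:key}(b) and \ref{obs}, the resulting limit sheets converge to $\Phi$ as $l\to\infty$.
For the finitely many relevant words, their coefficients are
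\[X_w\Phi(1)+t\,X_iX_w\Phi(1)+o(t).\]
So the $X_i$-derivative of our function vanishes at $\Phi$, and likewise at all nearby limit sheets.
It remains to iterate.

(b). At $1$, the equations follow from (F2) and \ref{lem:key}(a). Now apply part (a).

(c). Let $X$ have weight at most $k$.
Given a small $t$, take the last $l$ with $|t|\le r_l^{2k}$; then $r_l^{4k}<|t|$.
By \ref{lem:key}(a), the point $J\Phi_l(\exp tX)$ lies within $O(t^\infty)$ of $\Lambda$.
By \ref{obs}, it agrees with the formal curve up to $O(t^\infty)$.

(d). Let $Y(t)$ and $U(t)$ be Taylor polynomials of high degree of $Y$ and $U$ along $\exp tX$.
By (c), $u(x,Y(t))=U(t)+O(t^3)$.
Set
\[f_l(t)=u(x,Y(t))-\psi_l(1,Y(t)).\]
Summing the estimates in \ref{lem:key}(c), we get $|Y(0)-Y_l(1)|\le\sigma_l/10$ and $f_l(0)\le\kappa_l\sigma_l^2/50$ for large $l$.
Choose $t$ so that $|t\,XY(1)|=\sigma_l/2$.
By (F3), $f_l(\pm t)\ge\kappa_l\sigma_l^2/10$.
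Hence
\[t^{-2}\bigl(f_l(t)+f_l(-t)-2f_l(0)\bigr)\ge\mathrm{const}\cdot r_l^{1/4}\]
with a positive constant.
The left-hand side equals the expression in (d) up to $O(r_l^\infty)$.
\qeds

The \emph{rank} of a formal map $F$ is the dimension of $\{\,XF(1):X\in\mathfrak g\,\}$.

\begin{thm}{Proposition}\label{prop:smooth}
Suppose that $\Phi$ is a limit sheet and $J\Phi$ has rank $j+n$.
Then a neighborhood of $J\Phi(1)$ in $\Lambda$ is a $\mathcal C^\infty$-smooth $(j+n)$-dimensional submanifold.
A dense set of points in this neighborhood have the form $J\Phi'(1)$, where $\Phi'$ is a limit sheet and $J\Phi'$ has rank $j+n$.
\end{thm}

\parit{Proof.}
Set $\pi(p,h,\omega)=p+\omega$.
Since $u+\tfrac14|p|^2$ is convex, $\pi$ is a locally bi-Lipschitz map from $\Lambda$ onto an open set in $\R^{j+n}$; this is Minty's parametrization \cite[Chapter 12]{RW}.
We need to show that its inverse $\lambda$ is smooth.

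By \ref{prop:limit}(c), $\pi J\Phi$ has rank $j+n$.
Choose $Z_1,\dots,Z_{j+n}\in\mathfrak g$ such that the vectors $Z_\alpha(\pi J\Phi)(1)$ form a basis, and let $k$ bound their weights.
For a sheet $\Phi_l$ in a chain, set $F_l(t)=J\Phi_l(\exp tZ)$.

Start with a late term $\Phi_{l_0}$ of the chain defining $\Phi$.
Fix a point $b$ within $r_{l_0}^{5k}$ of $\pi F_{l_0}(0)$; these points fill a neighborhood of $\pi J\Phi(1)$.
Let us construct a new chain in which
\[|b-\pi F_l(0)|\le r_l^{5k}\]
and the differentials $d_0(\pi F_l)$ have uniformly bounded inverses.

Suppose that $\Phi_l$ is constructed.
By \ref{obs}, $\pi F_l$ has a holomorphic inverse on the complex ball of radius $r_l^{4k}$ about $\pi F_l(0)$.
In particular, $\pi F_l(t)=b$ for a real $t=O(r_l^{5k})$.
Apply the key lemma with $c=\exp tZ$.
By \ref{lem:key}(b) and \ref{obs},
\[|b-\pi F_{l+1}(0)|=O(\sigma_lr_l^{-2}),\qquad d_0F_{l+1}-d_0F_l=O(r_l).\]
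If $l_0$ is large, then the first quantity is below $r_l^{10k}\le r_{l+1}^{5k}$, and the second ones have a small sum.
So the construction continues forever.

By \ref{lem:key}(a), on the real ball of radius $r_l^{4k}$ about $\pi F_l(0)$, the map $\lambda$ differs from the bounded holomorphic map $F_l\circ(\pi F_l)^{-1}$ by $O(r_l^\infty)$.
Given a small $\rho>0$, take the last $l$ with $\rho\le r_l^{8k}$; then $r_l^{16k}<\rho$.
It follows that, for each $q$, the map $\lambda$ differs from a polynomial of degree less than $q$ by $O(\rho^{q/2})$ on the $\rho$-ball about $b$.
This bound is uniform in $b$.
Thus the differences of $\lambda$ of order $q$ and step $\rho$ are $O(\rho^{q/2})$ for every $q$.
So $\lambda$ belongs to all H\"older--Zygmund classes, and it is smooth.

For the last statement, stop moving the center at a late step of the new chain.
\qeds

\section{Main proposition}

We will use one statement about generic metrics; it is proved in Appendix~\ref{app:generic}.
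Denote the curvature tensor by $\Rm$.
As in \cite{LP}, the Jacobi operators of a tangent vector $e$ are $R^k_e\colon v\mapsto(\nabla_e^{k-2}\Rm)(v,e)e$ for $k\ge2$.

Fix a countable atlas on $M$.
A \emph{leaf} consists of a formal submanifold $S$ at a point of $M$, formal vector fields $e_1,\dots,e_j$ on $S$ with $j\ge1$, and a formal subbundle $\mathcal V$ with $\T S\subset\mathcal V\subsetneq\T M|_S$, such that:
\begin{itemize}
\item[(L1)] $dx_k(e_i)=\delta_{ik}$ for some polynomials $x_1,\dots,x_j$ of degree at most $2$ in a chart of the atlas;
\item[(L2)] the field $\nu=\sum\nabla_{e_i}e_i$ is tangent to $S$;
\item[(L3)] $\mathcal V$ is invariant under each $\nabla_{e_i}$ and under $\nabla_\nu-\sum R^2_{e_i}$.
\end{itemize}
For $\dim S=1$ and $\mathcal V\ne\T S$, this is a formal version of the exceptional geodesics of \cite{LP}.

\begin{thm}{Claim}\label{clm:generic}
A generic metric on a manifold of dimension $m\ge3$ has the following properties.
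\begin{itemize}
\item[(a)] For any leaf, $j=1$ and $\dim S$ is $1$ or $m-1$.
\item[(b)] If $e\ne0$ is a vector, $\xi\ne0$ is a covector, and $\xi(e)=0$, then the covectors $\xi\circ R^k_e$ span the annihilator of $e$.
\end{itemize}
\end{thm}

\parit{Proof of \ref{prop:main}.}
Consider the smooth hypersurfaces that locally support $\C$ at points of $W$.
Let $n$ be the largest number of positive eigenvalues of their second fundamental forms at these points, and suppose that it is attained at $o\in W$.
Since $W$ is taut, $j=m-1-n\ge1$.

\parit{Step 1: the first flat sheet.}
Apply a polynomial change of degree at most $2$ to a chart of the atlas.
We obtain coordinates $(p,h)\in\R^{m-1}\times\R$ centered at $o$ in which the Christoffel symbols $\Gamma$ vanish at $o$.
We can assume that the chosen hypersurface is tangent to $\{h=0\}$ and that $\partial_h$ points into the interior of $\C$.
Then locally $\C=\{h\ge u(p)\}$ for a Lipschitz function $u$.

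For a jet $(p,h,\omega)$, set
\begin{equation}\label{eq:B}
\xi=dh-\omega,\qquad B(v,v)=-\xi(\Gamma(\hat v,\hat v)),\qquad\text{where}\quad\hat v=(v,\omega\cdot v).
\end{equation}
Then $\II[\varphi]$ is the second fundamental form of the graph of $\varphi$, paired with $\xi$.
So (H2) holds by the choice of $n$.
Locally, $\C$ lies on one side of the exponential image of any supporting hyperplane.
This gives (H1), with some constant in front of $|v|^3$.

Rescale: $u_R(p)=R^{-2}u(Rp)$.
The corresponding forms are $B_R(p,h,\omega)=B(Rp,R^2h,R\omega)$.
As $R\to0$, they tend to zero with all derivatives on the relevant region $p=O(1)$, $h=O(1/R)$, $\omega=O(1/R)$; we cut them off outside it.
Thus, for small $R$, the assumptions of Section~\ref{sec:key} hold with uniform bounds.
Moreover, (H1) shows that $u_R+o(1)|p|^2$ is convex on any fixed ball.

Along a subsequence, the epigraphs of $u_R$ converge to the epigraph of a convex function $u_0\colon\R^{m-1}\to[0,\infty]$; see \cite[Chapter 7]{RW}.
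We have $u_0(0)=0$, and $u_0(y)\ge\beta|y|^2$ on a subspace $\R^n$ for some $\beta>0$.
Strict local minima persist under this convergence, so $u_0$ satisfies (H2) with $B=0$.

Let $F$ be the linear span of the domain of the Legendre transform $u_0^*$; this domain contains $0$.
By Alexandrov's theorem, $u_0^*|_F$ is touched from above by a paraboloid at some point.
Dually, $u_0$ is touched from below by a quadratic polynomial with $\dim F$ positive eigenvalues.
Hence $\dim F\le n$.
Since $u_0$ is invariant under translations along $F^\perp$, this subspace is complementary to $\R^n$.
Take it as the $x$-space.
Then $u_0(x,y)\ge\beta|y|^2$ and $u_0(x,0)=0$.

It follows that $u_R\ge\beta|y|^2-o(1)$ on bounded sets.
Also, uniformly for $|x|\le1$, there is $y=o(1)$ with $u_R(x,y)\le o(1)$.
To see this, approximate the vertices of a large simplex in the $x$-space and take convex combinations.

Fix a small $r\le\eps_6$ with $r^{1/4}\le\beta$.
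For small $R$, the sheet $((a_1,\dots,a_j),0,0,0)$ of order $6$ is $(r,r^6)$-flat for $u_R$.
Fix such an $R$, and use the rescaled coordinates from now on.
By Section~\ref{sec:limit}, limit sheets exist.

\parit{Step 2: geometric form of the equations.}
For a limit sheet, consider the formal map $z=(x,Y,U)$ to $M$, and the covector field $\xi$ along $z$ defined by $J\Phi$ and \eqref{eq:B}.
From now on $e_i=X_iz$, and $\nabla_i$ denotes the covariant derivative along $X_i$, for $0\le i\le j$.
Sums still run over $1\le i\le j$.
By \ref{prop:limit}(a), an identity that holds at $1$ for all limit sheets holds as an identity of series.

Set $\tau=e_0+\sum\nabla_ie_i$.
By \eqref{eq:B}, $E_0=\xi(\tau)$ and $E_1=(dy-\sum X_iY\,dx_i)(\tau)$.
Therefore,
\begin{equation}\label{eq:martingale}
e_0+\sum\nabla_ie_i\in\operatorname{span}(e_1,\dots,e_j).
\end{equation}
By \ref{prop:limit}(c) and (H1), for any $X\in\mathfrak g$ we have $\xi(Xz)=0$, and $\xi(\nabla_XXz)\ge0$ at $1$.
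So the matrix $\xi(\nabla_ie_k)$, $1\le i,k\le j$, is symmetric and nonnegative at $1$.
By \eqref{eq:martingale} its trace is zero, so it vanishes.
The first transport equation says that $\nabla_i\xi$ vanishes on $\ker\xi\cap\ker dx$.
Hence $\ker\xi$ is invariant under $\nabla_1,\dots,\nabla_j$.

Let us show that $\ker\xi$ is also invariant under the operator
\[\nabla_0+\textstyle\sum R^2_{e_i}.\]
For $1\le l\le j$ and $X\in\mathfrak g$, the field $\nabla_Xe_l=\nabla_lXz+[X,X_l]z$ lies in $\ker\xi$.
Therefore, so do $\nabla_0e_l$ and $\Rm(e_l,e_i)e_i$.
It remains to consider vectors $v\in\ker\xi\cap\ker dx$.

Take the function $\varphi$ in \eqref{eq:test} with $a=1$ and with $\eta$, $\mu$, $f$ equal to zero.
Along the curve $z(\exp tX_i)$, its graph has tangent plane $\ker\xi$.
So $\II[\varphi](e_i,\cdot)=0$ along this curve.
By the definition of $A$, the entire form $\II[\varphi]$ vanishes at $z(1)$.
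The Codazzi equation now gives
\[(\nabla_v\II[\varphi])(e_i,e_i)=\xi(\Rm(v,e_i)e_i).\]
The derivative of $X_0\psi$ in the direction $v$ is $(X_0P-A\,X_0Y)\cdot dy(v)=-(\nabla_0\xi)(v)$.
By \eqref{eq:derivatives}, the second transport equation says that $\sum\II[\varphi](e_i,e_i)+X_0\psi$ has zero derivative in this direction.
Thus $(\nabla_0\xi)(v)=\sum\xi(R^2_{e_i}v)$, as required.

\parit{Step 3: a leaf.}
Let $\mathcal V$ be the smallest module of formal vector fields along $z$ that contains all $Xz$ and is invariant under $\nabla_1,\dots,\nabla_j$ and $\nabla_0+\sum R^2_{e_i}$.
By Step 2, $\mathcal V\subset\ker\xi$.

Let $d$ be the largest rank of $z$ over all limit sheets.
Among the limit sheets that attain it, choose one for which the space of values of $\mathcal V$ at $1$ has the largest dimension.
Both dimensions are lower semicontinuous, so they are constant on nearby limit sheets.
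By \ref{prop:limit}(a), all minors of larger size vanish identically.
Hence $\mathcal V$ is a formal subbundle, and $z$ has constant rank.
By the formal constant rank theorem, $z$ is a submersion onto a $d$-dimensional formal submanifold $S$.

Let us check that the fields $e_i$ descend to $S$.
Let $\alpha$ be the vector-valued second fundamental form of $S$.
By Step 2,
\[\sum\alpha(e_i,e_i)=0\qquad\text{and}\qquad\xi(\alpha(e_i,\cdot))=0.\]
Let $\partial$ be any formal vector field on the group such that $\partial z=0$.
Apply $\partial$ twice to the first identity, and pair the result with $\xi$.
The second identity gives
\[\sum\xi(\alpha(\partial e_i,\partial e_i))=0.\]
The fields $\partial e_i$ lie in $\T S\cap\ker dx$.
By \ref{prop:limit}(d), the form $\xi\circ\alpha$ is positive definite on this subspace at $1$.
Looking at the terms of lowest degree, we get $\partial e_i=0$.

So $e_1,\dots,e_j$ descend to $S$.
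Since $dx(e_0)=0$, the field $e_0$ is determined by \eqref{eq:martingale}; it descends as well, and therefore so does $\mathcal V$.
By \eqref{eq:martingale}, we have obtained a leaf.

\parit{Step 4: conclusion.}
By \ref{clm:generic}(a), $j=1$, and $d$ is $1$ or $m-1$.

Suppose that $d=m-1$.
By \ref{prop:smooth}, $\Lambda$ is smooth near $J\Phi(1)$, and its projection to the $p$-space is a local diffeomorphism there.
So $u$ is smooth on an open set.
By \ref{prop:limit}(d) and (H2), the form $\II[u]$ has rank $n=m-2$ on a smaller open set, as required.

Suppose that $d=1$.
Then $e_0=0$, and $S$ is a formal geodesic.
The map $J\Phi$ takes values in the projectivized conormal bundle of $S$, which has dimension $m-1$.
By Step 2, it sends $X_1$ to the horizontal lift of $e_1$, and $X_0$ to the vertical field $\xi\circ R^2_{e_1}$.
By \ref{clm:generic}(b), these fields and their iterated brackets span the tangent space.
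So \ref{prop:smooth} applies again.

By maximality of $d$ and the last statement of \ref{prop:smooth}, the projection of the smooth piece of $\Lambda$ to $M$ has rank $1$ on a dense set.
Hence it has constant rank $1$ on an open set.
So at some point of $W$ the subgradients of $u$ form a set of dimension at least $m-2$.
This point has rank at most $1$ in $\C$, a contradiction.
\qeds

\section{Main theorem}

Let $\C$ be the closure of the convex hull of a closed set $Q$; it is locally convex.
We start with a standard cutting argument.

\begin{thm}{Observation}\label{obs:cut}
A smooth function with positive definite Hessian at $p\in\C\setminus Q$ cannot have a local maximum on $\C$ at $p$.
\end{thm}

\parit{Proof.}
Suppose that $f$ is such a function; we can assume that the maximum is strict.
Choose a small ball about $p$ that misses $Q$ and in which $f$ is strictly convex.
For small $\eps>0$, the points of $\C$ in this ball with $f>f(p)-\eps$ form a cap that stays away from the boundary of the ball.
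A geodesic in $\C$ with ends outside the cap cannot enter it, since $f$ would have an interior local maximum along the geodesic.
So the convex hull remains convex after the cap is removed.
Hence it misses the cap, and $p\notin\C$, a contradiction.
\qeds

\parit{Proof of \ref{thm:edge}.}
In normal coordinates at $p\in\C\setminus Q$, the set $\C$ lies locally in its tangent cone $K$.
If $p$ has rank $0$, then there is a linear function $h$ with $h(v)\ge|v|$ on $K$.
The function $\operatorname{dist}_p^2-h$ contradicts \ref{obs:cut}.

Suppose that $p$ has rank $1$.
Let $\gamma$ be the geodesic tangent to the line in $K$, and let $(t,y)$ be Fermi coordinates along $\gamma$ centered at $p$.
Since $K$ is the product of this line and a cone without lines, there is a linear function $h(y)$ with $h\ge2|y|$ on $K$.
The passage from normal to Fermi coordinates preserves the $t$-axis and has identity differential at $p$.
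So $h\ge|y|$ on $\C$ near $p$.
The Christoffel symbols vanish along $\gamma$; therefore,
\[|\operatorname{Hess}h|\le\mathrm{const}\cdot h\qquad\text{on $\C$ near $p$}.\]

Near $p$, the set $\C\cap\{h=0\}=\C\cap\gamma$ is an interval, possibly degenerate.
Suppose that $p$ is its endpoint, say $t\le0$ on it.
The function $f=t+\operatorname{dist}_p^2$ has positive definite Hessian near $p$, and $p$ is its strict maximum point on this interval.
Let $p_s$ maximize $f-sh$ on the intersection of $\C$ with a small closed ball about $p$.
As $s\to\infty$, we have $p_s\to p$ and $0\le s\,h(p_s)\le f(p_s)\to0$.
So $f-sh$ has positive definite Hessian at $p_s$ for large $s$.
This contradicts \ref{obs:cut}.
Thus $\gamma$ runs in $\C$ on both sides of $p$.

By \cite[Key lemma 2.1]{LP}, the tangent cones of $\C$ are parallel along any open arc of $\gamma$ in $\C$.
Tangent cones are lower semicontinuous, so the cone at an end of this arc lies in the parallel translate of $K$.
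If this end is not in $Q$, then it has rank $1$, and its line is tangent to $\gamma$.
By the above, the arc extends in $\C$.
\qeds

\parit{Proof of \ref{thm:main} and \ref{cor:finite}.}
Condition \ref{clm:generic}(b) rules out the exceptional geodesics of \cite{LP}, and their absence is the only generic property used there.
So the following results of \cite[1.1, 1.4, 1.5]{LP} apply:
$\C$ has full dimension; interior points of geodesics in $\partial\C$ have rank $1$; and these points lie on countably many geodesics.

Let $\Sigma$ be the set of points of rank $1$ in $\partial\C\setminus Q$.
By \ref{thm:edge}, the geodesics through these points extend in $\C$ in both directions by a locally uniform length.
So any limit point of $\Sigma$ outside $Q$ is an interior point of a geodesic in $\partial\C$, and therefore it belongs to $\Sigma$.
Thus $\Sigma$ is closed in $\partial\C\setminus Q$.
It is also nowhere dense, since it lies in countably many geodesics and $m-1\ge2$.

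By \ref{obs:cut}, $\partial\C\setminus Q$ is taut.
Applying \ref{prop:main} to every nonempty open subset of $\partial\C\setminus(Q\cup\Sigma)$, we get \ref{thm:main}.

The convex hull contains the interior of $\C$ \cite[Lemma 1.5]{CG}.
Any other point of the hull lies in $Q$ or is an interior point of a geodesic in $\partial\C$.
In the latter case it has rank $1$.
So \ref{cor:finite} follows from \ref{thm:edge} and \ref{thm:main}.
\qeds

\appendix

\section{Transversality}\label{app:generic}

\parit{Proof of \ref{clm:generic}.}
We follow the scheme of \cite[Appendix A]{LP}.
Fix a chart and a point in it.
By the Thom transversality theorem \cite[2.3.2]{EM}, it suffices to show that the jets of some finite order of the metrics that violate the claim at this point lie in a semialgebraic set of codimension larger than $m$.

\medskip
(a). Fix $j$, $d=\dim S$, $c=\operatorname{rank}\mathcal V-d\ge0$, and $b=m-\operatorname{rank}\mathcal V\ge1$.
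Write $S$ as a graph over a coordinate subspace.
Apart from the finitely many coefficients of $x_1,\dots,x_j$, the data $(S,e_i,\mathcal V)$ are described by
\[\mathcal U=(b+c)+j(d-j)+bc\]
functions of $d$ variables.

Given the data and a metric, choose formal coordinates $(s,t,w)\in\R^d\times\R^c\times\R^b$ such that $S=\{t=w=0\}$, the three blocks are orthogonal along $S$, and $\mathcal V$ is spanned by $\partial_s$ and $\partial_t$.
Conditions (L2) and (L3) imply the vanishing of the following functions on $S$.
\begin{enumerate}
\item The $t$-components of $\sum\alpha(e_i,e_i)$ and the $w$-components of $\alpha(e_i,\cdot)$.
These are $c+b\bigl(\tfrac{j(j+1)}2+j(d-j)\bigr)$ functions.
\item The $w$-components of $\nabla_{e_i}\partial_t$.
These are $jbc$ functions.
\item The $w$-components of $(\nabla_{\nu^\top}-\sum R^2_{e_i})\partial_t$, where $\nu^\top$ is the tangential part of $\nu$.
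These are $bc$ functions.
\end{enumerate}
Denote their total number by $\mathcal E$.

These equations are independent with respect to the metric.
Indeed, adding terms $f(s)\,t\,ds\,ds$ and $f(s)\,w\,ds\,ds$ to the metric changes $\alpha$ arbitrarily.
Terms $f(s)\,t\,ds\,dw$ change the second group arbitrarily and do not affect the first.
Terms $f(s)\,t\,w\,ds\,ds$ do not affect the Christoffel symbols along $S$, and they change the third group arbitrarily through the curvature.

So, for fixed data, the vanishing of the $k$-jets of these functions has codimension at least $\mathcal E\binom{k+d}{d}$ among the $(k+2)$-jets of metrics.
Only the $(k+2)$-jets of the data are involved.
By the Tarski--Seidenberg theorem, the jets of metrics that admit such a leaf lie in a semialgebraic set of codimension at least
\[\mathcal E\binom{k+d}{d}-\mathcal U\binom{k+2+d}{d}-\mathrm{const}.\]
If $\mathcal E>\mathcal U$, then this number tends to infinity with $k$.
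Finally,
\[\mathcal E-\mathcal U=b\Bigl(\tfrac{j(j+1)}2-1\Bigr)+(b-1)j(d-j)+jbc.\]
This is positive unless $j=1$, $c=0$, and one of the numbers $b$ and $d$ is $1$.
In these cases $d=m-1$ or $d=1$.

\medskip
(b). If the statement fails, then there is a vector $v$, not proportional to $e$, such that $\xi(R^k_ev)=0$ for all $k\ge2$.
By \cite[Appendix A]{LP}, the operators $R^2_e,\dots,R^k_e$ define a submersion from the $k$-jets of metrics with a given value at the point to the tuples of self-adjoint operators that vanish on $e$.
So, for fixed $(e,\xi,v)$, we get $k-1$ independent equations.
The corresponding semialgebraic set has codimension at least $k-1-3m$.
\qeds

\section{Final remarks}

The proof of the main proposition uses genericity only in its last step.
So the main theorem holds for any particular metric that satisfies the two conditions in \ref{clm:generic}.
The appendix shows that these conditions are $\mathcal C^k$-generic for all sufficiently large $k$, depending only on the dimension.
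We do not claim that they are $\mathcal C^2$-generic in the sense of \cite{LP}.

The main theorem says that the singular set of $\partial\C\setminus Q$ is nowhere dense, but it gives no bound on its measure.
The following questions remain open.

\begin{thm}{Question}
In the setting of the main theorem, does the singular set of $\partial\C\setminus Q$ have zero $(m-1)$-dimensional measure?
\end{thm}

\begin{thm}{Question}
In the same setting, does every point of $\partial\C\setminus Q$ have rank $1$ or $m-1$?
\end{thm}

For $m=3$, the second question is answered affirmatively by \ref{thm:edge}.
Of the other two questions in \cite[Appendix B]{LP}, the one on the existence of boundary geodesics was settled in dimensions $3$ and $4$ by Hongda Qiu \cite{qiu}.
Gromov's question on $\mathrm{CAT}(0)$ spaces was answered by Ariel Goodwin \cite{goodwin}; see also \cite{lytchak}.

\begin{thebibliography}{99}
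\small

\bibitem{berger} M. Berger. \emph{A panoramic view of Riemannian geometry}. Springer, 2003.

\bibitem{bony} J.-M. Bony. Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem{borbely} A. Borb\'ely. On the smoothness of the convex hull in negatively curved manifolds. \emph{J. Geom.} 54 (1995), 3--14.

\bibitem{caffarelli} L. Caffarelli. Interior a priori estimates for solutions of fully non-linear equations. \emph{Ann. of Math.} 130 (1989), 189--213.

\bibitem{CG} J. Cheeger and D. Gromoll. On the structure of complete manifolds of nonnegative curvature. \emph{Ann. of Math.} 96 (1972), 413--443.

\bibitem{EM} Y. Eliashberg and N. Mishachev. \emph{Introduction to the $h$-principle}. Amer. Math. Soc., 2002.

\bibitem{GHRS} M. Ghomi, J. A. Hoisington, M. Raffaelli, and J. I. Stavroulakis. Total absolute curvature and rigidity of surfaces in Cartan--Hadamard manifolds. arXiv:2604.25024.

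\bibitem{goodwin} A. Goodwin. A finite set with noncompact closed convex hull in a Hadamard space. arXiv:2609.06455.

\bibitem{hormander} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{lytchak} A. Lytchak. Non-compact convex hulls in CAT(0) spaces revisited. arXiv:2609.12189.

\bibitem{LP} A. Lytchak and A. Petrunin. About every convex set in any generic Riemannian manifold. \emph{J. Reine Angew. Math.} 782 (2022), 235--245. arXiv:2103.15189.

\bibitem{OS} A. Oberman and L. Silvestre. The Dirichlet problem for the convex envelope. \emph{Trans. Amer. Math. Soc.} 363 (2011), 5871--5886.

\bibitem{qiu} H. Qiu. Riemannian convex bodies with a boundary geodesic segment. arXiv:2611.02355.

\bibitem{reutenauer} C. Reutenauer. \emph{Free Lie algebras}. Oxford University Press, 1993.

\bibitem{RSW} C. Rios, E. Sawyer, and R. Wheeden. A higher-dimensional partial Legendre transform, and regularity of degenerate Monge--Amp\`ere equations. \emph{Adv. Math.} 193 (2005), 373--415.

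\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets. \emph{Variational analysis}. Springer, 1998.

\bibitem{RS} L. P. Rothschild and E. M. Stein. Hypoelliptic differential operators and nilpotent groups. \emph{Acta Math.} 137 (1976), 247--320.

\bibitem{savin} O. Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations} 32 (2007), 557--578.

\end{thebibliography}

\end{document}
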